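\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\textup{d}}
\newcommand{\alg}{\textup{alg}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the rationality of meromorphic functions along compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A20, 32E30, 32E10, 14B12, 14P25}
\keywords{Meromorphic function, rational function, Stein surface, rational convexity, real algebraic surface}

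\begin{abstract}
We prove that a meromorphic function defined near a polynomially convex compact subset of $\C^2$ becomes rational after a change of coordinates close to the identity, and we determine all Stein compact sets in smooth affine surfaces with this property. Near a compact subset of a normal Stein surface, every meromorphic function is rational in some algebraic model. We also treat compact real surfaces, and we show that a meromorphic germ in any number of variables can be made rational in two of them, but not always in three.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K=\R$ or $\C$. A germ of analytic function at $(\K^n,0)$ is, in suitable coordinates, a polynomial in two of the variables. For this result, in a line of work started by N. Levinson \cite{Levinson}, see W. Kucharz \cite{Kucharz}. An example of H. Whitney \cite{Whitney} shows that three variables cannot be reached. Meromorphic germs are harder to handle, because several of their fibres may have multiple components, and finite determinacy then fails \cite{CM}. After results on special cases \cite{Casale,CS}, Y. Genzmer and R. Mol \cite{GM} proved that every meromorphic germ at $(\K^2,0)$ is \emph{algebraic} in suitable coordinates. The survey \cite{PR} records as open the question whether it can be made \emph{rational}.

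In one variable the corresponding statement is not confined to germs. A function meromorphic near any compact subset of $\C$ is a rational function composed with an injective holomorphic map; see \cite{RY} and \cite[Th.~4.9]{Richards}. Our main purpose is to solve this global problem in dimension two.

Meromorphic functions are assumed to be non-constant on every non-empty open set, and algebraic surfaces to be irreducible. Let $K$ be a compact subset of a smooth complex affine surface $X$, and let $\varphi$ be meromorphic near $K$. We call $\varphi$ \emph{rationalizable along $K$} if there are a neighborhood $U$ of $K$ and holomorphic open embeddings $\Psi_\nu\colon U\to X$, converging uniformly to the inclusion, such that each $\varphi\circ\Psi_\nu$ is the restriction of a rational function. If $\varphi\circ\Psi_\nu$ is only required to be algebraic over $\C(X)$, we call $\varphi$ \emph{algebraizable along $K$}.

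The set $K$ is a \emph{Stein compact} if it has a basis of Stein neighborhoods. It is \emph{rationally convex} if each point of $X\setminus K$ lies on an algebraic curve disjoint from $K$. We write $H^2_{\alg}(K,\Z)$ for the subgroup of the \v Cech cohomology group $H^2(K,\Z)$ formed by the classes $[E]$ of the algebraic divisors $E$ of $X$. Finally, we sort the components of each fibre of $\varphi$ by multiplicity:
\[
\varphi^*c=\sum_{m\ge1}m\,D_{c,m},\qquad c\in\PP^1,
\]
where the $D_{c,m}$ are reduced curves, possibly empty, without common components.

\begin{maintheorem}\label{A}
Let $K$ be a Stein compact in a smooth affine surface $X$. Then all meromorphic functions near $K$ are rationalizable along $K$ if and only if $K$ is rationally convex and $H^2_{\alg}(K,\Z)=H^2(K,\Z)$.

More precisely, if $K$ is rationally convex, a given function $\varphi$ is rationalizable along $K$ if and only if $[D_{c,m}]\in H^2_{\alg}(K,\Z)$ for all $c$ and $m$.
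\end{maintheorem}

\begin{cor*}
Let $K\subset\C^2$ be compact and polynomially convex, for instance a closed ball. Every meromorphic function $\varphi$ near $K$ is rationalizable along $K$. If $\varphi$ is holomorphic, the functions $\varphi\circ\Psi_\nu$ can be taken to be polynomials.
\end{cor*}

By Theorem \ref{A}, this fails along the rationally convex torus $|x_1|=|x_2|=1$. Algebraicity, on the other hand, meets no obstruction, even in the presence of singular points.

\begin{maintheorem}\label{B}
Let $\varphi$ be a meromorphic function on a connected normal Stein surface $M$, and let $K\subset M$ be compact. There are a normal affine surface $X$, an open embedding $\iota$ of a neighborhood of $K$ in $X$, and a rational function $\rho$ on $X$ such that $\varphi=\rho\circ\iota$.

Moreover, every meromorphic function near a Stein compact of a smooth affine surface is algebraizable along it.
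\end{maintheorem}

Normality cannot be omitted, since Whitney's surface is not locally algebraic. Without the function $\varphi$, such algebraic models were constructed by E. L. Stout \cite{Stout} for manifolds and by L. Lempert \cite{Lempert} for isolated singularities; see also \cite{DLS}.

Suppose now that $X$ is smooth and defined over $\R$, and put $S=X(\R)$. A divisor $D$ invariant under conjugation defines a real line bundle on $S$, hence a class $w_1(D)\in H^1(S,\Z/2)$. The algebraic divisors give a subgroup $H^1_{\alg}(S,\Z/2)$.

\begin{maintheorem}\label{R}
If $S$ is non-empty, compact and connected, the following are equivalent:
\begin{enumerate}
\item for every real meromorphic function $\varphi$ on $S$ there is an analytic diffeomorphism $\Psi$ of $S$ such that $\varphi\circ\Psi$ is rational;
\item $H^1_{\alg}(S,\Z/2)=H^1(S,\Z/2)$ and $H^2_{\alg}(S,\Z)=H^2(S,\Z)$.
\end{enumerate}
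These conditions hold for the standard sphere and projective plane, and fail for the product of two circles. Every closed connected real analytic surface has an algebraic model on which they hold.
\end{maintheorem}

For analytic functions this problem was studied in \cite{BKS,Shiota,BBK}. The condition on $H^2$ is specific to meromorphic functions: it comes from the fibres over non-real values, which meet $S$ only at indeterminacy points.

Our last result is the optimal extension of the theorem of \cite{GM} to germs in any dimension. Rationality in one variable was considered by K. Stein \cite{Stein}.

\begin{maintheorem}\label{N}
Let $\varphi$ be a meromorphic germ at $(\K^n,0)$, $n\ge2$. There is $\Psi\in{\rm Diff}(\K^n,0)$ such that $\varphi\circ\Psi$ is a quotient of two elements of $\K\{x_3,\dots,x_n\}[x_1,x_2]$. For every $n\ge3$, the statement with three polynomial variables is false.
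\end{maintheorem}

The question in \cite{PR} corresponds to $n=2$ and, over $\C$, to the case of the Corollary where $K$ is a point.

The proofs start from an observation of \cite[Prop.~3.2]{GM}: a deformation of $\varphi=f/g$ has to preserve the relations $f-cg=h^ms$ which describe the multiple components. In \cite{GM} all terms of these relations are approximated at once, and the solutions are only algebraic. We proceed in two stages. First we move the reduced curves $h=0$ to algebraic position, which is where the cohomological obstruction appears. Once $h$ is fixed, the relations are \emph{linear} in $(f,g,s)$, so their regular solutions are dense. At each stage the perturbation is absorbed by the flow of a vector field, as in the classical proofs of finite determinacy \cite{Tougeron,CM}. This is prepared in Section \ref{s2} and carried out in Section \ref{s3}. Sections \ref{s4}, \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{B}, \ref{R} and \ref{N}.

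\section{Multiple components, small perturbations}\label{s2}

Let $\varphi$ be meromorphic on a normal surface. Divisors are Weil divisors, and $\OO(E)$ is the sheaf of meromorphic functions $u$ with $\dv u+E\ge0$. At a general point of $D_{c,m}$ the form $\dd\varphi$ has order $m-1$ if $c\neq\infty$, and order $-m-1$ if $c=\infty$. An irreducible curve along which $\dd\varphi$ vanishes lies in a fibre. Hence
\begin{equation}\label{eq-div}
\dv(\dd\varphi)=R-2\varphi^*\infty,\qquad\text{where}\quad R=\sum_{c,m}(m-1)D_{c,m}.
\end{equation}
This sum is locally finite, including at singular points by the Remmert--Stein theorem. We call $D_{\infty,1}$ and the $D_{c,m}$ with $m\geq2$ the \emph{special curves} of $\varphi$. Only finitely many of them meet a given compact set.

Let $X$ be a normal affine surface. An open set $\Omega\subset X$ is \emph{Runge} if it is Stein and $\C[X]$ is dense in $\OO(\Omega)$. By the Oka--Weil theorem, polynomial polyhedra and unions of their components are Runge. Thus polynomially convex compact sets have bases of Runge neighborhoods, and every Runge set is exhausted by relatively compact ones.

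\begin{lem}\label{lem-runge}
Let $X$ be smooth and let $V$ be a neighborhood of a rationally convex compact set $K$. There are an affine Zariski open set $X'\subset X$ and a Runge set $\Omega$ of $X'$ with $K\subset\Omega\subset V$.
\end{lem}

\begin{proof}
For $p\notin K$, let $X_p$ be the complement of an algebraic curve through $p$ which misses $K$. It is affine, and the hull $K_p$ of $K$ with respect to $\C[X_p]$ is a compact set not containing $p$. So some finite intersection $\bigcap K_{p_i}$ lies in $V$. The hull of $K$ in $X'=\bigcap X_{p_i}$ is contained in this intersection, and has a Runge neighborhood in $V$.
\end{proof}

Fix a Runge set $\Omega\subset X$ and a finite set $Z\subset\Omega$, with ideal sheaf $\I$. Let $\G$ be a coherent sheaf on $\Omega$. A sequence $w_\nu\in\G(\Omega)[t]$ will be called \emph{$N$-small} if
\[
w_\nu=\sum_{i=1}^k t^{d_i}\alpha_{i,\nu}\,e_i,
\]
where $k$, $d_i$ and $e_i\in\G(\Omega)$ do not depend on $\nu$, and the functions $\alpha_{i,\nu}\in\I^N(\Omega)$ tend to zero locally uniformly. Coherent algebraic sheaves and their analytifications are denoted by the same letter.

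\begin{lem}\label{lem-approx}
Let $\G$ be a coherent algebraic sheaf on $X$ and $u$ a holomorphic section over $\Omega$. For every $N$ there are algebraic sections $u_\nu$ over $X$ such that $u_\nu-u$ is $N$-small.
\end{lem}

\begin{proof}
Let $e_i$ be finitely many algebraic sections generating $\G$. By Cartan's Theorem B, $u=\sum\alpha_ie_i$ with $\alpha_i\in\OO(\Omega)$. Approximate each $\alpha_i$ by regular functions. The quotient $\OO(\Omega)/\I^N(\Omega)$ is finite dimensional and $\C[X]$ maps onto it. So, after corrections tending to zero, the approximations agree with $\alpha_i$ modulo $\I^N$.
\end{proof}

\begin{lem}\label{lem-solve}
Suppose that $u_1,\dots,u_r\in\G(\Omega)$ generate $\G$ outside $Z$. There is an integer $N$ with the following property. Let $u_{i,\nu}-u_i$ and $w_\nu$ be $N$-small, and let $\Omega_1\Subset\Omega$ be open. Then, for large $\nu$, there are holomorphic functions $\xi_{i,\nu}$ on $\Omega_1\times\{|t|<2\}$, tending uniformly to zero, such that
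\[
w_\nu+\sum_i\xi_{i,\nu}\,u_{i,\nu}=0 .
\]
Moreover, for each such $t$ the $u_{i,\nu}(t)$ generate on $\Omega_1$ the same subsheaf as the $u_i$.
\end{lem}

\begin{proof}
Choose $N$ with $\I^N\G\subset\sum\OO u_j$, and generators $q_l\in\C[X]$ of $\I^N$. By Theorem B and the open mapping theorem, a sequence tending to zero in $\I^N(\Omega)$ can be written $\sum\beta_{l,\nu}q_l$ with $\beta_{l,\nu}\to0$. For $e\in\G(\Omega)$, each $q_le$ belongs to $\sum\OO(\Omega)u_j$. Therefore
\[
u_{i,\nu}=\sum_j(\delta_{ij}+\varepsilon_{ij,\nu})u_j,\qquad w_\nu=\sum_j\eta_{j,\nu}u_j,
\]
where the matrix $\varepsilon_\nu$ and the row $\eta_\nu$ tend to zero locally uniformly on $\Omega\times\C$. Take $\xi_\nu=-\eta_\nu(1+\varepsilon_\nu)^{-1}$.
\end{proof}

An algebraic vector field on $X$ is a derivation of $\C[X]$, and is induced by a polynomial vector field of the ambient affine space. It acts continuously on $\OO(\Omega)$ and maps $\I^N$ into $\I^{N-1}$. Finitely many of these fields span the tangent plane at every smooth point.

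Let $v_i$ be algebraic vector fields, let $\xi_{i,\nu}$ be as in the lemma, and let $\Omega'\Subset\Omega_1$. For large $\nu$, the flow of
\begin{equation}\label{eq-flow}
\partial_t+\sum_i\xi_{i,\nu}v_i
\end{equation}
from $t=1$ back to $t=0$ defines an open embedding $\Psi_\nu\colon\Omega'\to\Omega$. These maps converge uniformly to the inclusion, and each compact subset of $\Omega'$ lies in $\Psi_\nu(\Omega')$ for large $\nu$. We refer to a sequence with these properties as \emph{small embeddings} of $\Omega'$.

\section{Proof of Theorem \ref{A}}\label{s3}

In the next two propositions $X$ is a normal affine surface, $\Omega\subset X$ is Runge and $\Omega'\Subset\Omega$ is open. We may always replace $\Omega$ by a relatively compact Runge subset containing $\overline{\Omega'}$, so that closed discrete sets become finite. A curve in an open set is called \emph{algebraic} if it is the whole intersection of that open set with an algebraic curve of $X$.

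\begin{prop}\label{prop-curves}
Let $C_1,\dots,C_k\subset\Omega$ be reduced curves without common components. Suppose that $C_j=\dv h_j+E_j$, where $h_j$ is meromorphic on $\Omega$ (possibly constant) and $E_j$ is an algebraic divisor. Then there are small embeddings $\Psi_\nu$ of $\Omega'$ such that all the curves $\Psi_\nu^{-1}(C_j)$ are algebraic.
\end{prop}

\begin{proof}
Put $E=\sum E_j$ and $h=\prod h_j$, a section of $\OO(E)$. Let $Z$ consist of the singular points of $\Omega$ and of $\bigcup C_j$. Let $s$, $s'$ and $v$ run through finite sets of algebraic generators of $\OO(E)$, of $\OO(-E)$ and of the vector fields. Denote by $\Lambda_i$ the identity and the operators
\[
u\longmapsto s'\bigl(s\,v(u)-u\,v(s)\bigr),
\]
and by $v_i$ their symbols, namely $0$ and the algebraic vector fields $ss'v$. If $e$ is a local equation of $E$ at a smooth point, and $u_0=eu$, $s_0=es$, $s_0'=s'/e$, the operator above reads
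\[
u_0\longmapsto s_0's_0\,v(u_0)-s_0'v(s_0)\,u_0 .
\]
It follows, by normality, that the $\Lambda_i$ preserve $\OO(E)$. It also follows that the sections $\Lambda_i(h)$ generate $\OO(E)$ outside $Z$, because there $eh$ and its differential have no common zero.

By Lemma \ref{lem-approx}, choose algebraic sections $h_{j,\nu}$ of $\OO(E_j)$ such that $h_{j,\nu}-h_j$ is $N$-small. Omitting the index $\nu$, set
\[
h_{j,t}=h_j+t(h_{j,\nu}-h_j),\qquad h_t=\prod_jh_{j,t}.
\]
Then $h_t-h$ and $\partial_th_t$ are $N$-small. Since $\Lambda_i(\alpha u)=v_i(\alpha)u+\alpha\Lambda_i(u)$, the sequences $\Lambda_i(h_t)-\Lambda_i(h)$ are $(N-1)$-small. For $N$ large, Lemma \ref{lem-solve} gives
\[
\partial_th_t+\sum_i\xi_{i,\nu}\Lambda_i(h_t)=0 .
\]
Thus, over the smooth part, the field \eqref{eq-flow} preserves the ideal $(eh_t)$. It is therefore tangent to every local irreducible component of the hypersurface $eh_t=0$, and its flow preserves the zero set of each section $h_{j,t}$. Hence $\Psi_\nu^{-1}(C_j)$ and the support of $\dv h_{j,\nu}+E_j$ agree on the smooth part of $\Omega'$. Being curves, they agree on $\Omega'$.
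\end{proof}

For the second stage we introduce some notation. If $u=(a,b)$ and $u'=(a',b')$ are pairs of functions and $v$ is a vector field, put
\[
[u,u']=ab'-a'b,\qquad W_v(u)=[v(u),u]=b^2\,v(a/b),
\]
and $B_v(u,u')=\frac12\bigl(W_v(u+u')-W_v(u)-W_v(u')\bigr)$. For pairs $e_i$ and functions $\alpha_i$ we have
\begin{equation}\label{eq-W}
W_v\Bigl(\sum_i\alpha_ie_i\Bigr)=\sum_{i,j}\Bigl(v(\alpha_i)\alpha_j\,[e_i,e_j]+\alpha_i\alpha_j\,B_v(e_i,e_j)\Bigr).
\end{equation}
When $c=\infty$, the expression $a-cb$ stands for $b$.

\begin{prop}\label{prop-linear}
Let $\varphi$ be meromorphic on $\Omega$, and suppose that each special curve is of the form $D_{c,m}=\Omega\cap C_{c,m}$, with $C_{c,m}$ an algebraic curve of $X$. Then there are small embeddings $\Psi_\nu$ of $\Omega'$ such that $\varphi\circ\Psi_\nu$ is rational.

If $\varphi$ is holomorphic and $C_{c,m}\cap C_{c',m'}=\emptyset$ whenever $c\ne c'$, one can obtain $\varphi\circ\Psi_\nu\in\C[X]$.
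\end{prop}

\begin{proof}
We discard the empty special curves and may assume that finitely many remain. Put $E=\sum_m mC_{\infty,m}$. Consider the coherent algebraic sheaf
\[
\G=\bigl\{(a,b)\in\OO(E)^2:\ a-cb\in\OO(E-mC_{c,m})\ \text{ for all } C_{c,m}\text{ with }m\ge2\bigr\}.
\]
Analytification is exact, so the same conditions describe its holomorphic sections. In particular $u=(\varphi,1)$ is a section over $\Omega$. Let $\HH=\OO_\Omega(2E-R)$.

We claim that $[\,\cdot\,,\cdot\,]$ and $W_v$, hence also $B_v$, send sections of $\G$ to sections of $\HH$. By normality it suffices to check this at smooth points. Both expressions are multiplied by $e^2$ when the pairs are multiplied by a local equation $e$ of $E$. So we may consider holomorphic pairs $(a,b)$ for which $a-cb$ vanishes to order at least $m$ along $D_{c,m}$. Neither expression changes when $a$ is replaced by $a-cb$ with $c$ finite. Hence both vanish to order at least $m-1$ along each $D_{c,m}$, as claimed.

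Let $v_i$ generate the algebraic vector fields. By \eqref{eq-div}, the sections $W_{v_i}(u)=v_i(\varphi)$ generate $\HH$ outside a discrete set $Z$, which we may assume finite. Choose algebraic sections $u_\nu=(a_\nu,b_\nu)$ of $\G$ with $u_\nu-u$ being $N$-small, and put
\[
u_t=(a_t,b_t)=u+t(u_\nu-u).
\]
The sequence $[\partial_tu_t,u_t]=[u_\nu-u,u]$ is $N$-small in $\HH$. Formula \eqref{eq-W}, with $e_0=u$ and $\alpha_0=1$, shows that $W_{v_i}(u_t)-W_{v_i}(u)$ is $(N-1)$-small in $\HH$. For $N$ large, Lemma \ref{lem-solve} gives
\[
[\partial_tu_t,u_t]+\sum_i\xi_{i,\nu}W_{v_i}(u_t)=0 .
\]
By the last assertion of that lemma, no $b_t$ vanishes on an open subset of $\Omega_1$. Dividing by $b_t^2$, we see that $a_t/b_t$ is a first integral of \eqref{eq-flow}. Therefore $\varphi\circ\Psi_\nu=a_\nu/b_\nu$.

Under the additional hypotheses $E=0$, and the Chinese remainder theorem gives $p\in\C[X]$ with $(p,1)\in\G(X)$. Then $\varphi-p$ is a section of the ideal $\bigcap\OO(-mC_{c,m})$. Applying Lemma \ref{lem-approx} to this ideal, we can choose the $u_\nu$ with $b_\nu=1$.
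\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We begin with the second assertion. Suppose that the classes $[D_{c,m}]$ are algebraic. In some neighborhood of $K$ there are finitely many special curves, each with the same Chern class as an algebraic divisor. By Lemma \ref{lem-runge}, after shrinking $X$, this neighborhood contains Runge sets $\Omega\Supset\Omega'\Supset\Omega''\supset K$. Line bundles on the Stein manifold $\Omega$ are determined by their Chern classes. So Proposition \ref{prop-curves} applies to the special curves and gives small embeddings $\Psi_\nu$ of $\Omega'$. Proposition \ref{prop-linear}, applied to $\varphi\circ\Psi_\nu$ on $\Omega'$, gives an embedding $\Psi'_\nu$ of $\Omega''$, within $1/\nu$ of the inclusion, such that $\varphi\circ\Psi_\nu\circ\Psi'_\nu$ is rational.

Conversely, if $\varphi\circ\Psi_\nu$ is rational, then the curves $\Psi_\nu^{-1}(D_{c,m})$ are algebraic, since the multiplicity of a fibre is constant along each of its algebraic components. For large $\nu$ the map $\Psi_\nu|_K$ is homotopic to the inclusion in the domain of $\varphi$. Hence $[D_{c,m}]\in H^2_{\alg}(K,\Z)$.

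It remains to prove the necessity in the first assertion. Assume that all functions are rationalizable along $K$. Let $p\notin K$, and let $z_i\in\C[X]$ generate its maximal ideal. On a Stein neighborhood of $K$ we can solve $\sum z_ia_i=1$. Perturb the $a_i$ so that they are nowhere constant, and rationalize them. We obtain rational functions $r_i$, holomorphic near $K$, such that $r=\sum z_ir_i$ has no zero on $K$. Either the polar curve of some $r_i$ or the zero curve of $r$ passes through $p$. Thus $K$ is rationally convex.

Any class in $H^2(K,\Z)$ is the Chern class of a line bundle $\LL$ on a Stein neighborhood. By Cartan's Theorem A and Sard's theorem, generic sections $h$ of $\LL$ and $s$ of $\LL^{-2}$ have smooth zero divisors without common components, and $\varphi=h^2s$ is nowhere constant. For this function $D_{0,2}=\dv h$. So the given class is algebraic.
\end{proof}

\begin{proof}[Proof of the Corollary]
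The set $K$ has a basis of neighborhoods $U$ which are sublevel sets of strictly plurisubharmonic Morse exhaustions of $\C^2$. Their critical points have index at most two, so $H^2(U,\Z)\cong H^3(\C^2,U;\Z)=0$. This gives the known equality $H^2(K,\Z)=0$ (see \cite{F94}), and Theorem \ref{A} applies.

Let $\varphi$ be holomorphic. After applying Proposition \ref{prop-curves}, we may assume that its special curves on a Runge set $\Omega'$ are cut out by algebraic curves $C_{c,m}$, all of whose components meet $\Omega'$. The set $A$ of points lying on two of these curves with different values of $c$ is finite and disjoint from $\Omega'$. Take a Runge set $\Omega''$ with $K\subset\Omega''\Subset\Omega'$, and a polynomially convex compact neighborhood $L\subset\Omega'$ of $\overline{\Omega''}$.

As $\C^2\setminus L$ is connected, there is a diffeomorphism $\tau$ of $\C^2$, equal to the identity near $L$, such that $\tau^{-1}(A)$ lies outside a closed ball containing $L$ in its interior. The retraction onto this ball, followed by $\tau$, is a continuous map $\C^2\to\C^2\setminus A$ equal to the identity near $L$. The manifold $\C^2\setminus A$ is algebraically elliptic \cite[\S2]{F06}. So, by the Oka principle, this map is a uniform limit on $L$ of holomorphic maps $\C^2\to\C^2\setminus A$. By \cite[Th.~1.1]{F06}, these are locally uniform limits of polynomial maps $\Phi\colon\C^2\to\C^2\setminus A$.

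If $\Phi$ is close to the identity on $L$, it embeds $\Omega''$ in $\Omega'$. The curves $\Phi^{-1}(C_{c,m})$ are disjoint for different values of $c$. We conclude by applying the last part of Proposition \ref{prop-linear} to $\varphi\circ\Phi$ on $\Omega''$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

We shall construct an algebraic model in which the special curves are algebraic. Two published results are needed. The first is due to E. Bishop \cite{Bishop}; see also \cite[Ch.~VII, \S C]{GR}. It says that a reduced Stein space of pure dimension $n$ has a holomorphic map to $\C^n$ for which the connected components of preimages of compact sets are compact. The second is Lempert's approximation theorem \cite[Th.~3.2]{Lempert}; see also \cite{BP}. Recall that a \emph{Nash} function is a holomorphic function which is algebraic.

\begin{teo}\label{teo-lempert}
Let $L\subset\C^d$ be compact and polynomially convex, and let $y(x)$ be a holomorphic solution, near $L$, of a polynomial system $Q(x,y)=0$. Then $y$ is a uniform limit on $L$ of Nash solutions defined near $L$.
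\end{teo}

The same holds with an affine variety $\{G_i=0\}\subset\C^d$ in place of $\C^d$. Indeed, extend $y$ to a Stein neighborhood of $L$ in $\C^d$, write $Q(x,y)=\sum\lambda_iG_i$, and treat the $\lambda_i$ as further unknowns.

\begin{prop}\label{prop-model}
Let $C_1,\dots,C_k$ be curves in a connected normal Stein surface $M$, and let $K\subset M$ be compact. Some neighborhood of $K$ is biholomorphic to a Runge set of a normal affine surface in which all the $C_j$ are algebraic.
\end{prop}

\begin{proof}
\emph{Step 1: a covering with algebraic branch locus.} We may assume that $K$ is connected. Let $\pi\colon M\to\C^2$ be given by Bishop's theorem, let $\Delta$ be a bidisc containing $\pi(K)$, and let $V$ be the component of $\pi^{-1}(\Delta)$ containing $K$. From now on $\pi$ denotes the restriction $V\to\Delta$. It is proper, hence a branched covering of some degree $d$. Choose $w\in\OO(V)$ taking $d$ values on some fibre. Its characteristic polynomial
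\[
P_a(T)=T^d+a_1T^{d-1}+\dots+a_d,\qquad a\in\OO(\Delta)^d,
\]
has discriminant $\delta(a)\not\equiv0$. Over $\delta(a)\neq0$, the map $(\pi,w)$ identifies $V$ with the covering defined by the roots of $P_a$.

The curve $\Gamma=\{\delta(a)=0\}\cup\bigcup_j\pi(C_j\cap V)$ is principal in $\Delta$. By Proposition \ref{prop-curves}, after changing coordinates in the base and shrinking $\Delta$ slightly, we may assume that $\Gamma$ is algebraic. Choose bidiscs $\Delta\Supset\Delta_1\Supset\Delta_2\Supset\Delta_3\supset\pi(K)$, and let $V_i$ be the component of $\pi^{-1}(\Delta_i)$ containing $K$. A suitable power $q$ of a polynomial equation of $\Gamma$ satisfies
\[
\delta(a)\,b=q
\]
near $\overline{\Delta}_1$, with $b$ holomorphic. By Theorem \ref{teo-lempert}, approximate $(a,b)$ by a Nash solution $(a',b')$. The roots of $P_a$ and of $P_{a'}$ define unramified coverings of $\Delta_1\setminus\{q=0\}$. This set is semialgebraic, so its fundamental group is generated by finitely many loops. For $a'$ close to $a$ the monodromies along these loops agree, and the coverings are isomorphic. We obtain a function $w'$ on $V_1\setminus\{q\circ\pi=0\}$ which is a root of $P_{a'}$ and separates the points of each fibre. It is bounded, hence holomorphic on $V_1$, and it is algebraic over $\C(\pi_1,\pi_2)$.

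\emph{Step 2: algebraic models.} Let $F$ be a finite extension of $F_0=\C(\pi_1,\pi_2,w')$ inside the field of meromorphic functions on $V_i$. Let $p\colon X_F\to\C^2$ be the normalization of $\C^2$ in $F$. The elements of $\C[X_F]$ are integral over $\C[\pi_1,\pi_2]$, hence holomorphic on $V_i$. They define a map $V_i\to p^{-1}(\Delta_i)$ over $\Delta_i$. This map is finite, and it is generically injective because $w'\in F$. Since $X_F$ is normal, it is an isomorphism onto a connected component of $p^{-1}(\Delta_i)$. Thus $V_i$ is a Runge set of $X_F$.

\emph{Step 3: separation of the curves.} In $V_1\subset X_{F_0}$, each $C_j$ is a union of analytic components of the algebraic curve $q\circ\pi=0$. By Cartan's theorems there are $f_j,g_j\in\OO(V_1)$ such that exactly one of the two vanishes identically on each irreducible component of this curve: $f_j$ if the component lies in $C_j$, and $g_j$ otherwise. After replacing them by powers, we have
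\[
f_jg_j=(q\circ\pi)\,s_j
\]
near the polynomially convex set $V_1\cap\pi^{-1}(\overline{\Delta}_2)$, with $s_j$ holomorphic. Approximate these functions by Nash solutions $(f_j',g_j',s_j')$.

Only finitely many irreducible components of $V_2\cap\{q\circ\pi=0\}$ meet $V_3$. On each of them, the function which did not vanish identically keeps this property under close approximation, so the other one must still vanish. Put $F=F_0(f_1',\dots,f_k')$ and regard $V_3$ as a Runge set of $X_F$. Then $C_j\cap V_3$ is cut out by the union of those algebraic components of $q\circ p=0$ along which the rational function $f'_j$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{prop-model} to the finitely many special curves of $\varphi$ on a connected Stein open set $M'$ with $K\subset M'\Subset M$. This identifies a neighborhood of $K$ with a Runge set $\Omega\subset X$. Take a Runge set $\Omega'$ with $K\subset\Omega'\Subset\Omega$. Proposition \ref{prop-linear} gives an embedding $\Psi\colon\Omega'\to M$, whose image contains $K$, such that $\rho=\varphi\circ\Psi$ is rational. Put $\iota=\Psi^{-1}$.

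For the second assertion, let $K$ be a Stein compact in a smooth affine surface $Y$. Treating separately the components of a Stein neighborhood, we may assume that $K\subset M\subset Y$ with $M$ as above. By Theorem \ref{teo-lempert}, the map $\Psi\colon\Omega'\to Y$ is a uniform limit, on a fixed neighborhood of $\iota(K)$, of Nash maps $\chi_\nu$ with values in $Y$. The maps $\chi_\nu\circ\iota$ tend to the identity, so they have inverses $\Psi_\nu$ on a fixed neighborhood of $K$, which also tend to the identity. The functions $\varphi\circ\Psi_\nu=\rho\circ\chi_\nu^{-1}$ are algebraic.
\end{proof}

\section{The real analytic case}\label{s5}

Let $S=X(\R)$ be as in Theorem \ref{R}. For a function $u$ near $S$ put $u^*(x)=\overline{u(\bar x)}$, and call $u$ \emph{real} if $u^*=u$. A real meromorphic function $\varphi$ on $S$ extends to a complex neighborhood, where conjugation exchanges $D_{c,m}$ and $D_{\bar c,m}$. The \emph{classes of $\varphi$} are
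\[
w_1(D_{c,m})\in H^1(S,\Z/2)\ \text{ for }c\in\PP^1(\R),\qquad [D_{c,m}]\in H^2(S,\Z)\ \text{ for }c\notin\PP^1(\R).
\]

\begin{prop}\label{prop-real}
If all classes of $\varphi$ are algebraic, then $\varphi\circ\Psi$ is rational for analytic diffeomorphisms $\Psi$ of $S$ arbitrarily close to the identity. Conversely, if $\varphi\circ\Psi$ is rational for some analytic diffeomorphism $\Psi$, then $\Psi^*$ sends the classes of $\varphi$ to algebraic classes.
\end{prop}

\begin{proof}
The converse follows by complexifying $\Psi$, as in Theorem \ref{A}.

For the direct statement, note that $S$ is a compact subset of some $\R^d$. It is therefore polynomially convex, and has a basis of invariant Runge neighborhoods. If $c$ is real, choose a real algebraic divisor $E$ with $w_1(E)=w_1(D_{c,m})$. The real line bundle defined by $D_{c,m}-E$ on $S$ has a continuous section without zeros, hence, by approximation, an analytic one. So $D_{c,m}=\dv h+E$ near $S$, with $h$ real. If $c$ is not real, we obtain such an expression with complex $h$ and $E$, and use its conjugate for $\bar c$. Thus conjugation permutes the triples $(C_j,E_j,h_j)$ associated with the special curves.

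Now follow the proof of Proposition \ref{prop-curves} with real generators $s,s',v$. Choose conjugate approximations for conjugate triples, and replace $h_{j,\nu}$ by $(h_{j,\nu}+h_{j,\nu}^*)/2$ for a real triple. Then $h_t$ is real, so the linear equation for $\xi$ has real coefficients. As in \cite[\S4]{GM}, we replace $\xi$ by $(\xi+\xi^*)/2$. The resulting embeddings commute with conjugation.

In Proposition \ref{prop-linear} the sheaf $\G$ is then invariant, and we average $u_\nu$ and $\xi$ in the same way. The final embeddings commute with conjugation. They restrict to open embeddings of the compact connected surface $S$ in itself, that is, to diffeomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{R}]
The proposition shows that (2) implies (1). Assume (1). It suffices to find a function whose classes generate $H^1(S,\Z/2)$, and another whose classes generate $H^2(S,\Z)$. Every class in these groups comes from a real, respectively complex, line bundle generated by finitely many real analytic sections, as one sees by approximating a classifying map.

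If $H^1(S,\Z/2)\neq0$, let $\LL_2,\dots,\LL_k$ be real line bundles representing a basis. Take generic sections $h_m$ of $\LL_m$ and $s$ of $\bigotimes\LL_m^{-m}$, so that their zero sets are smooth and pairwise transverse. For $\varphi=s\prod h_m^m$ we have $w_1(D_{0,m})=w_1(\LL_m)$ for $2\le m\le k$.

Next, let $\LL$ be a complex line bundle whose Chern class generates the non-zero cyclic group $H^2(S,\Z)$. Take sections $h$ of $\LL$ and $s$ of $\LL^{-2}$, transverse to the zero section and without common zeros. Note that $h$ has a zero. Write $h^2s=f-ig$ with $f,g$ real. At a zero of this function it equals a unit times $\zeta$ or $\zeta^2$, where $(\zeta,\zeta^*)$ are local coordinates on $X$, by transversality. Hence $f-ig$ and $f+ig$ are coprime, and so are $f$ and $g$. Thus $\varphi=f/g$ is non-constant and $D_{i,2}=\dv h$, whose class is the generator. This proves (2).

On the quadric $x^2+y^2+z^2=1$, the line $z-1=x+iy=0$ meets the real sphere transversally at a single point, so its class generates $H^2$. For the projective plane, take $X=\PP^2\setminus\{x^2+y^2+z^2=0\}$. A real line generates $H^1$ and the line $x+iy=0$ generates $H^2$. For the product of two circles, $X\cong(\C^*)^2$ has trivial Picard group, so $H^2_{\alg}(S,\Z)=0$.

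Finally, any closed connected surface has a smooth map to some $Y=\PP^2(\R)^k\times S^2$ which induces surjections on $H^1(\,\cdot\,,\Z/2)$ and on $H^2(\,\cdot\,,\Z)$. Both groups are algebraic for $Y$, by the previous paragraph. The mod $2$ homology of $Y$ is generated by nonsingular algebraic subsets. For such a target, the Nash--Tognoli theorem in the form \cite[Lem.~2.7.1 and Th.~2.8.4]{AK} provides a nonsingular algebraic model of the source on which the map is homotopic to a regular one. Pulling back algebraic line bundles, we see that this model satisfies (2). It is analytically diffeomorphic to the given surface by the Morrey--Grauert theorem.
\end{proof}

\section{The higher dimensional case}\label{s6}

We now prove Theorem \ref{N}, first for $\K=\C$. Write $x=(x_1,x_2)$, denote the other variables by $y=(y_1,\dots,y_{n-2})$, and put
\[
\OO=\C\{x,y\},\qquad A=\C\{y\}[x],\qquad \partial_i=\partial/\partial x_i\quad(i=1,2).
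\]
The localization of $A$ at the origin is Noetherian and has the same completion as $\OO$, so $\OO$ is faithfully flat over it.

Let $\varphi=f/g$ with $f,g$ coprime. The argument for \eqref{eq-div} shows that there are finitely many irreducible germs $h_j$ which divide some $f-c_jg$ with multiplicity $m_j\ge2$, and that
\[
g\,\dd f-f\,\dd g=r\,\omega,\qquad r=\prod_jh_j^{m_j-1},
\]
where the zeros of $\omega$ have codimension at least two. Put $h=\prod h_j$ and $\omega_i=\omega(\partial_i)$. We need a transversality statement of the kind used in \cite{MM}.

\begin{lem}\label{lem-trans}
After a polynomial change of coordinates with real coefficients, the ideals $(h,\partial_1h,\partial_2h)$ and $(\omega_1,\omega_2)$ have no zero on the germ of plane $y=0$, except possibly the origin.
\end{lem}

\begin{proof}
Consider the triples $(x,y,\ell)$, where $\ell\colon\C^2\to\C^{n-2}$ is linear. Let $\Sigma$ be the set of those for which either $\omega(x,y)$ vanishes on the graph of $\ell$, or $h(x,y)=0$ and $\dd h(x,y)$ vanishes on this graph. It has codimension at least two. Indeed, so do $\{\omega=0\}$ and $\{h=0,\ \dd h=0\}$, and a non-zero covector imposes two conditions on $\ell$.

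Let $\mathcal Q$ be the space of polynomial maps $q\colon\C^2\to\C^{n-2}$ of degree at most two with $q(0)=0$. The map $(x,q)\mapsto(x,q(x),\dd q(x))$ is a submersion where $x\ne0$. So the components of the preimage of $\Sigma$ which are not contained in $\{x=0\}$ have dimension at most $\dim\mathcal Q$. They meet $\{0\}\times\mathcal Q$ in a proper analytic germ. Choose a small real $q$ outside it, and replace $y$ by $y-q(x)$.
\end{proof}

Let $u_i$ be the listed generators of one of these two ideals. The quotient of $\OO$ by this ideal is finite over $\C\{y\}$. So the ideal contains $I=(p_1,p_2)$, where $p_i\in\C\{y\}[x_i]$ is a Weierstrass polynomial of positive degree. Division by $p_1^3$ and $p_2^3$ gives
\begin{equation}\label{eq-dense}
\OO=A+I^3 .
\end{equation}
This replaces Lemma \ref{lem-approx}. Lemma \ref{lem-solve} is replaced by the following remark. If $u_i(t)-u_i$ and $w(t)$ belong to $I^2[t]$, they are combinations of the $u_j$ with coefficients in $I[t]$. The same matrix inversion therefore solves
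\begin{equation}\label{eq-local}
w(t)+\sum_i\xi_iu_i(t)=0
\end{equation}
with $\xi_i$ holomorphic near $\{0\}\times[0,1]$ and vanishing on that segment. Moreover, the $u_i(t)$ generate the same ideal as the $u_i$.

\begin{proof}[Proof of Theorem \ref{N}]
Take $I$ for the first ideal. By \eqref{eq-dense}, choose $h_j'\in A$ congruent to $h_j$ modulo $I^3$, and put $h_t=\prod(h_j+t(h_j'-h_j))$. By \eqref{eq-local} we can solve
\[
(\partial_t+\xi_1\partial_1+\xi_2\partial_2)h_t=-\xi_0h_t .
\]
This vector field preserves the ideal generated by each irreducible factor of $h_t$, hence by any product of them. Its flow gives a germ of diffeomorphism, preserving $y$, which transforms each $h_j$ into a unit times $h_j'$. We may thus assume that $h_j\in A$. The conclusion of Lemma \ref{lem-trans} remains valid.

Now take $I$ for the ideal $(\omega_1,\omega_2)$. The module
\[
G=\{(a,b)\in\OO^2:\ h_j^{m_j}\text{ divides }a-c_jb\text{ for all }j\}
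\]
contains $u=(f,g)$, and by flatness it is generated by $G\cap A^2$. By \eqref{eq-dense} there is $u'=(a,b)\in A^2$ with $u'-u\in I^3G$. Put $u_t=u+t(u'-u)$. As in Proposition \ref{prop-linear}, the expressions $[\,\cdot\,,\cdot\,]$, $W_{\partial_i}$ and $B_{\partial_i}$ take values in $r\OO$ on $G$. So \eqref{eq-W} gives
\[
r^{-1}W_{\partial_i}(u_t)-\omega_i\in I^2[t],\qquad r^{-1}[\partial_tu_t,u_t]\in I^3 .
\]
In particular the second entry of $u_t$ is not the zero germ for any $t\in[0,1]$. By \eqref{eq-local}, the quotient of the entries of $u_t$ is a first integral of a field $\partial_t+\xi_1\partial_1+\xi_2\partial_2$. Its flow gives $\Psi$ with $\varphi\circ\Psi=a/b$.

For $\K=\R$, take $f,g$ real and normalize the $h_j$ so that conjugation permutes them. Replace $p_i$ by $p_ip_i^*$, and choose $h_j'$, $u'$ and $\xi$ compatibly with conjugation, as in Proposition \ref{prop-real}. All the changes of coordinates are then real.

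For the last assertion we adapt Whitney's example. Let $n\geq3$ and
\[
\varphi=x_1x_2(x_1-x_2)\prod_{j=1}^{n-2}\bigl(x_1-(3j+y_j)x_2\bigr)\bigl(x_1-(3j+e^{y_j})x_2\bigr).
\]
It suffices to argue over $\C$. Suppose that $\psi=\varphi\circ\Psi$ is a quotient of elements of $\C\{s\}[z]$, where $s\in\C^{n-3}$ and $z\in\C^3$. As $\psi$ is holomorphic, faithful flatness allows us to take a denominator which does not vanish at the origin. Hence all partial derivatives of $\psi$ restrict on $s=0$ to rational functions of $z$, regular at the origin.

The locus where $\psi$ has order at least $2n-1$ is $\Psi^{-1}\{x=0\}$, which has codimension two. Its intersection with $s=0$ is therefore the germ of an algebraic set of positive dimension. Let $\gamma$ parametrize a branch of an algebraic curve in this intersection. Along $\gamma$, the coefficients of the leading form of $\psi$ lie in a field $F$ of transcendence degree one over $\C$. This form defines $2n-1$ distinct hyperplanes of a pencil, and their cross-ratios are algebraic over $F$. Thus all the functions $\eta_j=y_j\circ\Psi\circ\gamma$ and $e^{\eta_j}$ are algebraic over $F$. But some $\eta_j$ is non-constant, and then $\eta_j$ and $e^{\eta_j}$ are algebraically independent. This contradiction ends the proof.
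\end{proof}

\end{document}
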